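\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stationary states of reflection positive interactions]{Stationary states of reflection positive interactions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reflection positivity, stripes, metastable states, periodicity, nonlocal mean curvature}

\begin{document}
\begin{abstract}
We prove that every stationary state of the one-dimensional sharp interface model with a reflection positive potential has at most two jumps or is simply periodic, and that this fails for convex potentials. This answers a question of Giuliani, Lebowitz and Lieb.
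\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{configuration} is a function \(u:\mathbb R\to\{-1,1\}\) that changes sign at the points of a locally finite set, its \emph{jumps}, and is constant on the complementary intervals, its \emph{gaps}. Given an even potential \(v\), put
\[
W(x)=\operatorname{p.v.}\int_{\mathbb R}v(x-y)u(y)\,\mathrm dy.
\]
We call \(u\) \emph{stationary} if \(W\) takes the same value at all jumps. When \(v\) is integrable and \(u\) has period \(L\), this is the Euler--Lagrange equation of
\begin{equation}\label{eq:energy}
\mathcal E_v(u)=\frac12\int_0^L\int_{\mathbb R}u(x)v(x-y)u(y)\,\mathrm dy\,\mathrm dx
\end{equation}
for displacements of the jumps that preserve the mean of \(u\). A surface tension adds a multiple of the number of jumps to \eqref{eq:energy} and does not affect this equation.

We call \(u\) \emph{simply periodic} if its jumps form an increasing sequence \((x_j)_{j\in\mathbb Z}\) with \(x_{j+2}-x_j\) independent of \(j\). Such a configuration is even about the midpoint of each gap, so it is stationary for every potential. The same holds for a configuration with two jumps. We call \(v\) \emph{reflection positive} if \(v\not\equiv0\) and
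\begin{equation}\label{eq:reflection-positive}
(-1)^nv^{(n)}\ge0\ \text{ on }(0,\infty)\text{ for all }n\ge0,\qquad \int_1^\infty v(r)\,\mathrm dr<\infty.
\end{equation}
For these potentials there are no other stationary states.

\begin{theorem}\label{thm:classification}
Let \(v\) be reflection positive. A configuration is stationary if and only if it has at most two jumps or is simply periodic.
\end{theorem}

We do not assume that \(u\) is periodic, that its gaps are bounded above or below, or that \(v\) is integrable at the origin. Reflection positivity cannot be replaced by convexity.

\begin{theorem}\label{thm:convex}
There is an even, positive, integrable potential, smooth and strictly convex on \((0,\infty)\), with a periodic stationary configuration that is not simply periodic. This configuration minimizes \eqref{eq:energy} among those with the same period, mean and number of jumps.
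\end{theorem}

Theorems~\ref{thm:classification} and~\ref{thm:convex} answer a question posed by Giuliani, Lebowitz and Lieb in 2009. They proved that, for integrable reflection positive potentials, the ground states with any prescribed mean are simply periodic~\cite[Theorem~1]{GLL}. At the end of that proof they call the stationary configurations metastable states, and observe that all of them are simply periodic when \(v\) is a single exponential. They ask whether other metastable states are possible for general reflection positive potentials, or for convex ones. Their configurations are defined on an interval and extended by repeated reflection, so they are periodic configurations in our sense.

For Coulomb and screened Coulomb interactions, periodicity of minimizers goes back to M\"uller~\cite{Muller}, Ren and Wei~\cite{RenWei}, and Chen and Oshita~\cite{ChenOshita}. See also \cite{GLL06,GiulianiMuller,DPPS} for other one-dimensional models and \cite{Reggiani} for higher dimensions. When all particles or jumps have the same sign, equal spacing of periodic critical points follows from a maximum principle~\cite{GK} or from convexity of the energy~\cite{PiniSantilli}. In \eqref{eq:energy}, jumps of opposite sign repel and jumps of the same sign attract, and the energy is in general not convex in their positions.

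Theorem~\ref{thm:classification} applies to \(v(x)=|x|^{-1-s}\), \(0<s<1\). In this case \(-W\) is the nonlocal mean curvature~\cite{CRS} of the set \(\{u=1\}\). Bounded smooth sets of constant nonlocal mean curvature are balls~\cite{CFSW,CFMN}, and periodic examples were constructed in \cite{CFSW,MNT}. On the line we obtain a complete list, with no regularity assumption. The weak formulation is recalled in Section~\ref{sec:curvature}.

\begin{theorem}\label{thm:curvature}
Let \(0<s<1\), and let \(E\subset\mathbb R\) have locally finite \(s\)-perimeter. Then \(E\) has constant nonlocal mean curvature in the weak sense if and only if, up to a null set, \(E\) or its complement is empty, a half-line, a bounded interval, or
\[
\bigcup_{n\in\mathbb Z}(a+nP,b+nP),\qquad 0<b-a<P.
\]
\end{theorem}

We also treat periodic configurations for Riesz and logarithmic interactions (Corollary~\ref{cor:long-range}) and the alternating chains of B\'etermin, Kn\"upfer and Nolte~\cite{BKN} (Corollary~\ref{cor:chains}).

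We now describe the proof of Theorem~\ref{thm:classification}. As in \cite{GLL}, we write \(v\) as a superposition of exponentials,
\begin{equation}\label{eq:bernstein}
v(x)=\int_0^\infty ke^{-k|x|}\,\mathrm d\nu(k),\qquad \nu\ge0.
\end{equation}
The minimizers for the individual exponentials coincide, and this is how the ground states are found in \cite{GLL}. A stationary state for \(v\), however, is not known in advance to be stationary for any of the exponentials.

In Section~\ref{sec:tension} we attach to the gap \((x_j,x_{j+1})\) a function \(Y_j(k)\) that measures the asymmetry of \(u\) about this gap at scale \(1/k\). The configuration is stationary exactly when \(\int Y_j\,\mathrm d\nu=0\) for every \(j\). In Section~\ref{sec:monotonicity} we define a \emph{local period} \(\Pi_j(k)\). It is the period of the simply periodic configuration whose \(k\)-th potential agrees, on this gap, with the even part of the \(k\)-th potential of \(u\). Put \(P_j=x_{j+1}-x_{j-1}\). The main step is the inequality
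\begin{equation}\label{eq:intro-Z}
Z_j:=Y_{j-1}\Bigl(\frac1{P_j}-\frac1{\Pi_{j-1}}\Bigr)-Y_j\Bigl(\frac1{P_j}-\frac1{\Pi_j}\Bigr)\ge0,
\end{equation}
with equality only if \(\Pi_{j-1}=P_j=\Pi_j\). It holds for every \(k\) and does not use stationarity. Since \(P_j\) is independent of \(k\), a stationary configuration satisfies
\[
I_j-I_{j-1}=\int Z_j\,\mathrm d\nu\ge0,\qquad\text{where } I_j=\int\frac{Y_j}{\Pi_j}\,\mathrm d\nu.
\]
If \(u\) is periodic, then \(I_j\) is constant, and it follows that \(P_j\) is constant.

For periodic \(u\), the sum of \(4Z_j\) over a period is the rate at which the energy of the potential \(ke^{-k|x|}\) decreases under the motion
\begin{equation}\label{eq:motion}
\dot x_j=\frac1{x_j-x_{j-2}}-\frac1{x_{j+2}-x_j}.
\end{equation}
Thus a single motion lowers all reflection positive energies at once. Its velocity consists of the two nearest terms of the logarithmic repulsion between jumps of equal parity. The full sum appears, through the values of a meromorphic function on the real axis, in Bi's proof of periodicity for minimal surfaces of density two~\cite[Section~5]{Bi}.

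In Section~\ref{sec:periodicity} we show that \(I_j=0\) without assuming that \(u\) is periodic. A quantitative form of \eqref{eq:intro-Z} gives a Riccati inequality for \(I_j\). If \(I_j\ne0\) for some \(j\), this inequality forces the jumps to accumulate at a finite point. Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex} and Theorem~\ref{thm:curvature} in Section~\ref{sec:curvature}.

\subsection*{AI disclosure}
The arguments and the text of this paper were produced by a large language model.

\section{Exponential potentials and tension}\label{sec:tension}

Let \(v\) be reflection positive. By Bernstein's theorem~\cite[Chapter~IV]{Widder}, a function satisfying the sign conditions in \eqref{eq:reflection-positive} is the Laplace transform of a positive measure on \([0,\infty)\). Since \(v\) is integrable at infinity, this measure has no atom at \(0\). Hence \eqref{eq:bernstein} holds with a nonzero positive measure \(\nu\) on \((0,\infty)\), and
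\begin{equation}\label{eq:nu-finite}
\int e^{-kr}\,\mathrm d\nu(k)=\int_r^\infty v<\infty\qquad\text{for }r>0.
\end{equation}
In particular, \(\nu\) is finite on bounded sets.

Let \(u\) be a configuration with at least one jump. Index the jumps increasingly by consecutive integers, so that \(u=(-1)^j\) immediately to the right of \(x_j\). The gaps to the left and right of \(x_j\) have indices \(j-1\) and \(j\). Let \(d_j\in(0,\infty]\) be the length of the \(j\)-th gap, and put \(q_j=e^{-kd_j}\) for \(k>0\). For each jump \(x_j\), define
\begin{equation}\label{eq:AB}
\begin{aligned}
A_j&=k\int_0^\infty e^{-kt}\,\mathbf 1_{\{u(x_j-t)=(-1)^{j-1}\}}\,\mathrm dt,\\
B_{j-1}&=k\int_0^\infty e^{-kt}\,\mathbf 1_{\{u(x_j+t)=(-1)^{j}\}}\,\mathrm dt.
\end{aligned}
\end{equation}
Thus \(A_j\) and \(B_j\) are the weighted proportions of the opposite phase to the left and to the right of the \(j\)-th gap. They are continuous functions of \(k\) with values in \((0,1]\). If the \(j\)-th gap is bounded, then
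\begin{equation}\label{eq:recursion}
A_{j+1}=1-q_jA_j,\qquad B_{j-1}=1-q_jB_j.
\end{equation}
Put \(\tau_j=q_jA_jB_j\) for a bounded gap and \(\tau_j=0\) for an unbounded gap. The \emph{tension} of the \(j\)-th gap is
\[
T_j=\int\tau_j\,\mathrm d\nu.
\]
It is finite by \eqref{eq:nu-finite}, and it is positive exactly when the gap is bounded. At every jump \(x_j\),
\begin{equation}\label{eq:tau-at-jump}
\tau_{j-1}=(1-A_j)B_{j-1},\qquad \tau_j=A_j(1-B_{j-1}).
\end{equation}
For bounded gaps this follows from \eqref{eq:recursion}. If \(x_j\) is the first jump, then \(A_j=1\), and if it is the last, then \(B_{j-1}=1\).

\begin{lemma}\label{lem:tension}
Let \(W_k=ke^{-k|\cdot|}*u\). At every jump,
\begin{equation}\label{eq:W-tension}
W_k(x_j)=2(-1)^j(\tau_{j-1}-\tau_j),\qquad W(x_j)=2(-1)^j(T_{j-1}-T_j).
\end{equation}
In particular, \(u\) is stationary if and only if \(T_{j-1}=T_{j+1}\) whenever the \(j\)-th gap is bounded.
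\end{lemma}
\begin{proof}
By \eqref{eq:AB} and \eqref{eq:tau-at-jump},
\[
(-1)^jW_k(x_j)=(1-2A_j)+(2B_{j-1}-1)=2(\tau_{j-1}-\tau_j).
\]
If \(0<\varepsilon<\min\{d_{j-1},d_j\}\), then \(u\) is odd about \(x_j\) on \((x_j-\varepsilon,x_j+\varepsilon)\). By \eqref{eq:nu-finite} and Fubini's theorem,
\[
\int_{|y-x_j|>\varepsilon}v(x_j-y)u(y)\,\mathrm dy=\int W_k(x_j)\,\mathrm d\nu(k).
\]
This proves \eqref{eq:W-tension}. Hence \(W(x_{j+1})-W(x_j)=2(-1)^j(T_{j+1}-T_{j-1})\).
\end{proof}

\begin{corollary}\label{cor:ends}
A stationary configuration with an unbounded gap has at most two jumps.
\end{corollary}
\begin{proof}
After a reflection, we may assume that there is a first jump \(x_j\). If there were at least three jumps, the gaps with indices \(j\) and \(j+1\) would be bounded. Then \(0<T_{j+1}=T_{j-1}=0\), a contradiction.
\end{proof}

If \(u\) is simply periodic, then \eqref{eq:recursion} gives
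\begin{equation}\label{eq:periodic-values}
A_0=B_0=\frac{1-q_1}{1-q_0q_1},\qquad A_1=B_1=\frac{1-q_0}{1-q_0q_1},\qquad \tau_0-\tau_1=\frac{q_0-q_1}{1-q_0q_1}.
\end{equation}
In this case \(W\) vanishes at the jumps if and only if \(d_0=d_1\).

\section{Local periods and monotonicity}\label{sec:monotonicity}

Throughout this section, all gaps of \(u\) are bounded. Thus the jumps are indexed by \(\mathbb Z\), and \(0<A_j,B_j<1\). By \eqref{eq:recursion} and \eqref{eq:tau-at-jump},
\[
\tau_{j+1}=(1-q_jA_j)(1-B_j),\qquad \tau_{j-1}=(1-A_j)(1-q_jB_j).
\]
Put
\begin{equation}\label{eq:Y}
Y_j=\tau_{j+1}-\tau_{j-1}=(1-q_j)(A_j-B_j).
\end{equation}

\subsection{An inequality at each jump}

The \emph{local period} of the \(j\)-th gap is the unique number \(\Pi_j=\Pi_j(k)\in(d_j,\infty)\) such that
\begin{equation}\label{eq:local-period}
1-\frac{A_j+B_j}2=\frac{e^{kd_j}-1}{e^{k\Pi_j}-1}.
\end{equation}
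It is continuous in \(k\). If \(u\) is simply periodic, then \(\Pi_j=d_0+d_1\) by \eqref{eq:periodic-values}. Recall that \(P_j=d_{j-1}+d_j\), and put
\begin{equation}\label{eq:RZ}
R_j=-Y_j\Bigl(\frac1{P_j}-\frac1{\Pi_j}\Bigr),\qquad Z_j=Y_{j-1}\Bigl(\frac1{P_j}-\frac1{\Pi_{j-1}}\Bigr)+R_j.
\end{equation}

\begin{proposition}\label{prop:local}
For all \(j\in\mathbb Z\) and \(k>0\), we have \(Z_j\ge0\), with equality only if \(\Pi_{j-1}=P_j=\Pi_j\). There is a universal constant \(C_0\) such that
\begin{equation}\label{eq:R-bound}
|R_j|\le
\begin{cases}
C_0Z_j,&kP_j\ge2,\\
C_0\sqrt{Z_j/P_j},&kP_j\le2.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Replacing \((x_i)\) and \(k\) by \((kx_i)\) and \(1\) leaves \(Y_i\) unchanged, multiplies \(P_j\) and \(\Pi_i\) by \(k\), and divides \(R_j\) and \(Z_j\) by \(k\). The assertions are invariant under this change, so we assume \(k=1\). After shifting the indices and changing the sign of \(u\) if necessary, we also assume \(j=1\). Write
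\[
P=d_0+d_1,\qquad \theta=P/2,\qquad p=q_0,\qquad q=q_1,
\]
and, for \(i=0,1\),
\[
\sigma_i=2\sinh\frac{d_i}2,\qquad s_i=\frac1{e^P-1}-\frac1{e^{\Pi_i}-1},\qquad w_i=\frac1P-\frac1{\Pi_i}.
\]
Thus \(R_1=-Y_1w_1\) and \(Z_1=Y_0w_0-Y_1w_1\).

\emph{Step 1. \(Y_0\) and \(Y_1\) in terms of \(s_0\) and \(s_1\).} Define \(\xi,\eta\) by
\[
A_0=\frac{1-q}{1-pq}+\xi,\qquad B_1=\frac{1-p}{1-pq}+\eta.
\]
Since \(B_0=1-qB_1\) and \(A_1=1-pA_0\),
\[
B_0=\frac{1-q}{1-pq}-q\eta,\qquad A_1=\frac{1-p}{1-pq}-p\xi.
\]
Equations \eqref{eq:Y} and \eqref{eq:local-period} therefore give
\[
\begin{aligned}
Y_0&=(1-p)(\xi+q\eta),&\qquad s_0&=\frac{p(\xi-q\eta)}{2(1-p)},\\
-Y_1&=(1-q)(\eta+p\xi),&\qquad s_1&=\frac{q(\eta-p\xi)}{2(1-q)}.
\end{aligned}
\]
We have
\[
\sigma_0=\frac{1-p}{\sqrt p},\qquad \sigma_1=\frac{1-q}{\sqrt q},\qquad \cosh\theta=\frac{1+pq}{2\sqrt{pq}},\qquad \sinh\theta=\frac{1-pq}{2\sqrt{pq}}.
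\]
By the identity \((1+pq)(\xi-q\eta)+2q(\eta-p\xi)=(1-pq)(\xi+q\eta)\), and the same identity with \((p,\xi)\) and \((q,\eta)\) interchanged,
\begin{equation}\label{eq:Y-s}
\begin{aligned}
Y_0&=\frac2{\sinh\theta}\bigl(\sigma_0^2s_0\cosh\theta+\sigma_0\sigma_1s_1\bigr),\\
-Y_1&=\frac2{\sinh\theta}\bigl(\sigma_1^2s_1\cosh\theta+\sigma_0\sigma_1s_0\bigr).
\end{aligned}
\end{equation}

\emph{Step 2. Comparison of \(s_i\) and \(w_i\).} Put \(g(x)=\log(\sinh x/x)\), with \(g(0)=0\). This function is even and convex, and it satisfies \(|g'|<1\) and \(g(x)\le x^2/6\). Since
\[
s_i=\frac{\sinh((\Pi_i-P)/2)}{2\sinh(P/2)\sinh(\Pi_i/2)},\qquad w_i=\frac{\Pi_i-P}{P\,\Pi_i},
\]
we have
\begin{equation}\label{eq:rho}
s_i=\rho_iw_i,\qquad \rho_i=\exp\bigl(g(\Pi_i/2-\theta)-g(\Pi_i/2)-g(\theta)\bigr).
\end{equation}
The function \(x\mapsto g(x-\theta)-g(x)\) is nonincreasing by convexity, and it is greater than \(-\theta\) because \(|g'|<1\). Its values for \(x>0\) therefore lie in \((-\theta,g(\theta)]\). Hence \(\rho_i\le1\), and \(\gamma=\frac12\log(\rho_0/\rho_1)\) satisfies \(2|\gamma|\le\theta+g(\theta)\). The function \(\theta-g(\theta)\) is increasing and is at least \(5\theta/6\) for \(\theta\le1\). Thus
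\begin{equation}\label{eq:gamma}
\theta-|\gamma|\ge\tfrac13\min\{\theta,1\}.
\end{equation}

\emph{Step 3. Positivity.} Put \(z_i=\sqrt{\rho_i}\,\sigma_iw_i\). By \eqref{eq:Y-s} and \eqref{eq:rho},
\begin{equation}\label{eq:R-z}
Y_0w_0=\frac{2z_0}{\sinh\theta}\bigl(z_0\cosh\theta+e^{-\gamma}z_1\bigr),\qquad
R_1=\frac{2z_1}{\sinh\theta}\bigl(z_1\cosh\theta+e^{\gamma}z_0\bigr).
\end{equation}
Adding these identities, we obtain
\begin{equation}\label{eq:squares}
Z_1=\frac2{\sinh\theta}\Bigl((z_0+z_1)^2\cosh\gamma+(\cosh\theta-\cosh\gamma)(z_0^2+z_1^2)\Bigr).
\end{equation}
Since \(|\gamma|<\theta\), we have \(Z_1\ge0\), with equality only if \(w_0=w_1=0\).

\emph{Step 4. Proof of \eqref{eq:R-bound}.} Here \(c\) and \(C\) denote positive universal constants. If \(\theta\ge1\), then \(\cosh\theta-\cosh\gamma\ge ce^\theta\) by \eqref{eq:gamma}. Equations \eqref{eq:R-z} and \eqref{eq:squares} give
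\[
|R_1|\le\frac{Ce^\theta}{\sinh\theta}(z_0^2+z_1^2)\le CZ_1.
\]
If \(\theta\le1\), then \(|\gamma|\le2\theta/3\) and \(\cosh\theta-\cosh\gamma\ge(\theta^2-\gamma^2)/2\ge\theta^2/4\). By \eqref{eq:squares},
\[
|z_1\cosh\theta+e^\gamma z_0|\le|z_0+z_1|+C\theta(|z_0|+|z_1|)\le C\sqrt{\theta Z_1}.
\]
Both \(P\) and \(\Pi_1\) exceed \(d_1\), so \(|w_1|\le1/d_1\). Since \(\rho_1\le1\) and \(d_1\le2\), we have \(|z_1|\le\sigma_1/d_1\le C\). By \eqref{eq:R-z}, \(|R_1|\le C\sqrt{Z_1/\theta}\).
\end{proof}

\subsection{The monotone quantity}

The next proposition does not use \eqref{eq:nu-finite}.

\begin{proposition}\label{prop:monotonicity}
Let \(\nu\) be a nonzero positive Radon measure on \((0,\infty)\). Suppose that \(Y_j\in L^1(\nu)\) and \(\int Y_j\,\mathrm d\nu=0\) for every \(j\in\mathbb Z\), and put
\[
I_j=\int\frac{Y_j}{\Pi_j}\,\mathrm d\nu.
\]
Then
\begin{equation}\label{eq:monotonicity}
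I_j=\int R_j\,\mathrm d\nu,\qquad I_j-I_{j-1}=\int Z_j\,\mathrm d\nu\ge0.
\end{equation}
If \(I_j\) is independent of \(j\), then \(u\) is simply periodic. In particular, this holds if \(u\) is periodic.
\end{proposition}
\begin{proof}
Since \(\Pi_j>d_j\), the function \(Y_j/\Pi_j\) is integrable. Since \(P_j\) does not depend on \(k\), integrating \eqref{eq:RZ} gives \eqref{eq:monotonicity}.

If \(I_j\) is constant, then every \(Z_j\) vanishes \(\nu\)-almost everywhere. Choose \(k\) with \(Z_j(k)=0\) for all \(j\). By Proposition~\ref{prop:local}, \(P_j=\Pi_j(k)=P_{j+1}\) for all \(j\), so \(u\) is simply periodic. If \(u\) is periodic, then the sequence \((I_j)\) is periodic and nondecreasing, hence constant.
\end{proof}

For periodic configurations, Theorem~\ref{thm:classification} now follows from Lemma~\ref{lem:tension} and \eqref{eq:Y}. This is the case considered in \cite{GLL}. The same argument covers interactions that are not integrable at infinity, once the mean of \(u\) is subtracted.

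\begin{corollary}\label{cor:long-range}
Let \(\omega\) be a nonzero positive measure on \((0,\infty)\) with \(\int(1+k^2)^{-1}\mathrm d\omega<\infty\), and put \(m(\xi)=\int(k^2+\xi^2)^{-1}\mathrm d\omega(k)\) for \(\xi\ne0\). Let \(u\) be a nonconstant configuration of period \(L\), with Fourier coefficients \(\widehat u(\xi)\). Then
\[
\sum_{\xi\in(2\pi/L)\mathbb Z\setminus\{0\}}m(\xi)\widehat u(\xi)e^{i\xi x}
\]
is the Fourier series of a continuous function \(W\). If \(W\) takes the same value at all jumps, then \(u\) is simply periodic. This applies to \(m(\xi)=|\xi|^{-\beta}\) for every \(0<\beta<2\).
\end{corollary}
\begin{proof}
The continuous function \(U_k=(W_k-2\widehat u(0))/(2k^2)\) has mean zero and Fourier coefficients \(\widehat u(\xi)/(k^2+\xi^2)\) for \(\xi\ne0\). Together with \(|W_k|\le2\), this gives \(\|U_k\|_{L^\infty}\le C_L/(1+k^2)\). Hence \(W=\int U_k\,\mathrm d\omega\) is continuous and has the stated Fourier series. By \eqref{eq:W-tension} and \eqref{eq:Y},
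\[
U_k(x_{j+1})-U_k(x_j)=(-1)^jk^{-2}Y_j(k).
\]
Thus Proposition~\ref{prop:monotonicity} applies with \(\mathrm d\nu=k^{-2}\mathrm d\omega\). The multiplier \(|\xi|^{-\beta}\) corresponds to a multiple of \(k^{1-\beta}\mathrm dk\).
\end{proof}

\section{Periodicity on the whole line}\label{sec:periodicity}

In the next two statements, \(v\) is reflection positive, \(u\) is stationary, and all gaps are bounded. By Lemma~\ref{lem:tension}, \(T:=T_{j-1}+T_j\) is positive and independent of \(j\). By \eqref{eq:Y}, the hypotheses of Proposition~\ref{prop:monotonicity} hold, and
\begin{equation}\label{eq:I-upper}
|I_j|\le\frac{T_{j+1}+T_{j-1}}{d_j}\le\frac{2T}{d_j}.
\end{equation}

\begin{lemma}\label{lem:small-gaps}
If \(d_j\to0\) as \(j\to+\infty\), then \(\nu\) is a finite measure.
\end{lemma}
\begin{proof}
For \(f\in L^\infty(\mathbb R)\), put \(f_k^\pm(x)=k\int_0^\infty e^{-kt}f(x\pm t)\,\mathrm dt\). If \(|f|\le1\), these functions are bounded by \(1\) and are \(2k\)-Lipschitz. By \eqref{eq:AB} and \eqref{eq:tau-at-jump},
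\[
1+u_k^-(x_j)u_k^+(x_j)=1+(1-2A_j)(2B_{j-1}-1)=2(\tau_{j-1}+\tau_j).
\]
Choose \(h_n\to+\infty\) such that \(u(\cdot+h_n)\) converges weakly\(^*\) in \(L^\infty(\mathbb R)\) to a function \(f\). Let \(x\) be a Lebesgue point of \(f\). Since \(d_j\to0\), there are jumps \(x_{j_n}\) with \(x_{j_n}-h_n\to x\). Then \(u_k^\pm(x_{j_n})\to f_k^\pm(x)\) for every \(k\). By Fatou's lemma,
\[
\int\bigl(1+f_k^-(x)f_k^+(x)\bigr)\,\mathrm d\nu(k)\le2T.
\]
The integrand is nonnegative and tends to \(1+f(x)^2\ge1\) as \(k\to\infty\). Since \(\nu\) is finite on bounded sets, it is finite.
\end{proof}

\begin{proposition}\label{prop:vanishing}
\(I_j=0\) for every \(j\in\mathbb Z\).
\end{proposition}
\begin{proof}
Reflecting \(u\) interchanges \(A\) and \(B\) on each gap. It therefore preserves the local periods and changes the signs of the \(I_j\). Thus it suffices to exclude \(I_{j_0}>0\).

Suppose \(I_{j_0}>0\), and let \(j>j_0\). Then \(I_j\ge I_{j-1}>0\), and \eqref{eq:I-upper} gives
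\begin{equation}\label{eq:PI}
P_jI_{j-1}\le d_{j-1}I_{j-1}+d_jI_j\le4T.
\end{equation}
Put \(D_j=I_j-I_{j-1}\) and \(M(P)=\nu((0,2/P])\). By \eqref{eq:monotonicity}, \eqref{eq:R-bound}, and the Cauchy--Schwarz inequality,
\[
I_j\le C_0D_j+C_0\sqrt{M(P_j)D_j/P_j}.
\]
Hence \(I_j\le2C_0D_j\) or \(P_jI_j^2\le4C_0^2M(P_j)D_j\). Using \eqref{eq:PI} in the first case and \(I_{j-1}\le I_j\) in the second, we obtain
\[
P_jI_{j-1}I_j\le C\bigl(T+M(P_j)\bigr)D_j
\]
with a universal constant \(C\). Dividing and summing,
\begin{equation}\label{eq:riccati}
\sum_{j>j_0}\frac{P_j}{T+M(P_j)}\le C\sum_{j>j_0}\Bigl(\frac1{I_{j-1}}-\frac1{I_j}\Bigr)\le\frac C{I_{j_0}}.
\end{equation}
The function \(P\mapsto P/(T+M(P))\) is positive and increasing, so \(P_j\to0\). By Lemma~\ref{lem:small-gaps}, \(M\) is bounded. Then \eqref{eq:riccati} gives \(\sum_{j>j_0}P_j<\infty\), contrary to the local finiteness of the set of jumps.
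\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let \(u\) be stationary with at least three jumps. By Corollary~\ref{cor:ends}, all gaps are bounded. By Propositions~\ref{prop:vanishing} and~\ref{prop:monotonicity}, \(u\) is simply periodic. The converse was noted in the introduction, and is trivial when there are fewer than two jumps.
\end{proof}

For \(p>0\), an even integer \(N\ge2\), and \(L>0\), consider the increasing sequences \((x_j)_{j\in\mathbb Z}\) with \(x_{j+N}=x_j+L\), and the energy
\[
\mathcal G_p(x)=\sum_{j=1}^N\sum_{n\ge1}\frac{(-1)^{n-1}}{(x_{j+n}-x_j)^p}.
\]
B\'etermin, Kn\"upfer and Nolte~\cite{BKN} proved that the equally spaced sequence is the unique minimizer for \(p\ge p_0\approx0.655\), and expected it to be optimal for all \(p>0\).

\begin{corollary}\label{cor:chains}
For every \(p>0\), the equally spaced sequence is, up to translation, the only critical point and the only minimizer of \(\mathcal G_p\).
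\end{corollary}
\begin{proof}
The differentiated series converges absolutely and locally uniformly. At a critical point,
\[
\sum_{n\ge1}(-1)^{n-1}\bigl((x_{j+n}-x_j)^{-p-1}-(x_j-x_{j-n})^{-p-1}\bigr)=0
\]
for every \(j\). Integration over each gap shows that the left side equals \(-\frac{p+1}2(-1)^jW(x_j)\) for \(v(x)=|x|^{-p-2}\). By Theorem~\ref{thm:classification} and \eqref{eq:periodic-values}, all gaps are equal.

The \(j\)-th inner series in \(\mathcal G_p\) is at least \(d_j^{-p}-(d_j+d_{j+1})^{-p}>0\). Suppose that the gaps converge and some of them tend to zero. Since their sum over a period is \(L\), there is \(j\) such that \(d_j\to0\) and \(d_{j+1}\) has a positive limit. Thus \(\mathcal G_p\to\infty\). Hence a minimizer exists, and it is a critical point.
\end{proof}

\section{Convex potentials}\label{sec:convex}

The argument below showing that a minimizer uses all available jumps follows \cite[Appendix~A]{GLL}.

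\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Put
\[
v_0(x)=(3-|x|)_+,\qquad v(x)=\varepsilon\log\bigl(1+e^{(3-|x|)/\varepsilon}\bigr),
\]
with \(\varepsilon>0\) so small that \(\|v-v_0\|_{L^1(\mathbb R)}<1/6\). The potential \(v\) is positive and integrable, and it is smooth and strictly convex on \((0,\infty)\). Take \(L=6\). For every \(6\)-periodic configuration,
\[
|\mathcal E_v(u)-\mathcal E_{v_0}(u)|<\frac12,\qquad \mathcal E_{v_0}(u)=\frac12\int_0^6\Bigl(\int_x^{x+3}u\Bigr)^2\mathrm dx.
\]
Let \(u_d\) be a configuration with all gaps of length \(d\). Then \(\mathcal E_{v_0}(u_{3/2})=0\) and \(\mathcal E_{v_0}(u_1)=1\), so
\begin{equation}\label{eq:competitor}
\mathcal E_v(u_{3/2})<\mathcal E_v(u_1).
\end{equation}

The \(6\)-periodic configurations with mean zero and at most six jumps per period form a compact subset of \(L^1(0,6)\), which contains \(u_{3/2}\). Let \(u\) minimize \(\mathcal E_v\) on this set. The function \(W=v*u\) is continuous. If a \(6\)-periodic configuration \(\widetilde u\) differs from \(u\) on a set of measure \(O(t)\) per period, then, as \(t\to0\),
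\begin{equation}\label{eq:expansion}
\mathcal E_v(\widetilde u)-\mathcal E_v(u)=\int_0^6(\widetilde u-u)W\,\mathrm dx+o(t).
\end{equation}
Translate one gap and its periodic copies by \(\pm t\). By \eqref{eq:expansion}, \(W\) has the same value at both endpoints of this gap. Thus \(u\) is stationary. Let \(c\) be the value of \(W\) at the jumps.

On a gap \((a,b)\) where \(u=1\),
\[
W(x)=\int_{\mathbb R}v-2\int_{\{u=-1\}}v(x-y)\,\mathrm dy
\]
is strictly concave. Hence \(W(z)>c\) for \(z\in(a,b)\). Change the sign of \(u\) on \((z,z+t)\cup(b,b+t)\) and on the periodic copies of this set. For small \(t>0\), this preserves the mean and adds two jumps per period. By \eqref{eq:expansion}, the energy changes by \(-2t(W(z)-c)+o(t)<0\). Therefore \(u\) has exactly six jumps per period.

If \(u\) were simply periodic, it would be a translate of \(u_1\), since its mean is zero. This contradicts \eqref{eq:competitor}.
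\end{proof}

\section{Constant nonlocal mean curvature}\label{sec:curvature}

Fix \(0<s<1\). For a measurable set \(E\subset\mathbb R\), put \(\chi(x,y)=|\mathbf 1_E(x)-\mathbf 1_E(y)|\). The \(s\)-perimeter of \(E\) in a bounded open interval \(\Omega\) is
\[
\operatorname{Per}_s(E;\Omega)=\iint_{\substack{x<y\\ \{x,y\}\cap\Omega\ne\varnothing}}\frac{\chi(x,y)}{(y-x)^{1+s}}\,\mathrm dx\,\mathrm dy.
\]
Assume that it is finite for every \(\Omega\). We say that \(E\) has \emph{constant nonlocal mean curvature \(H\) in the weak sense} if
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\bigl(\operatorname{Per}_s(E_t;\Omega)-H|E_t\cap\Omega|\bigr)=0,\qquad E_t=(\mathrm{id}+t\varphi)(E),
\end{equation}
for all \(\Omega\) and \(\varphi\in C_c^\infty(\Omega)\). Put
\[
S(z)=2(1+s)\iint_{x<z<y}\frac{\chi(x,z)\chi(z,y)}{(y-x)^{2+s}}\,\mathrm dx\,\mathrm dy.
\]

\begin{lemma}\label{lem:stress}
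The function \(S\) is locally integrable. Equation \eqref{eq:weak} holds for all \(\Omega\) and \(\varphi\) if and only if \(S-H\mathbf 1_E\) is constant almost everywhere.
\end{lemma}
\begin{proof}
Change variables by \(\mathrm{id}+t\varphi\) and differentiate under the integral sign, which is justified by \(\operatorname{Per}_s(E;\Omega)<\infty\). Then \eqref{eq:weak} becomes
\begin{equation}\label{eq:first-variation}
\iint_{x<y}\Bigl(\varphi'(x)+\varphi'(y)-(1+s)\frac{\varphi(y)-\varphi(x)}{y-x}\Bigr)\frac{\chi(x,y)}{(y-x)^{1+s}}\,\mathrm dx\,\mathrm dy=H\int_E\varphi'.
\end{equation}
For \(z<y\), we have \((y-z)^{-1-s}=(1+s)\int_{-\infty}^z(y-x)^{-2-s}\mathrm dx\), and there is a symmetric formula for \(x<z\). Together with \(\varphi(y)-\varphi(x)=\int_x^y\varphi'\), these show that the left side of \eqref{eq:first-variation} equals
\[
(1+s)\int\varphi'(z)\iint_{x<z<y}\frac{\chi(z,y)+\chi(x,z)-\chi(x,y)}{(y-x)^{2+s}}\,\mathrm dx\,\mathrm dy\,\mathrm dz.
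\]
The first two terms are absolutely integrable since the \(s\)-perimeter is locally finite. So is the third, since \(\chi(x,y)\le\chi(x,z)+\chi(z,y)\). The numerator equals \(2\chi(x,z)\chi(z,y)\). Thus \(S\) is locally integrable, and \eqref{eq:first-variation} reads \(\int(S-H\mathbf 1_E)\varphi'=0\).
\end{proof}

\begin{lemma}\label{lem:separation}
If \(S\in L^\infty(\mathbb R)\), then \(2\cdot\mathbf 1_E-1\) agrees almost everywhere with a configuration.
\end{lemma}
\begin{proof}
Let \(J\) be the closed set of points all of whose neighborhoods meet both \(E\) and its complement in positive measure. Put
\[
a(z,r)=\frac{|E\cap(z-r,z)|}r,\qquad b(z,r)=\frac{|E\cap(z,z+r)|}r.
\]
Restrict the integral defining \(S(z)\) to \(z-r<x<z<y<z+r\). We obtain \(ab\le Cr^s\) for almost every \(z\notin E\), and \((1-a)(1-b)\le Cr^s\) for almost every \(z\in E\), where \(C\) depends only on \(s\) and \(\|S\|_{L^\infty}\). By continuity in \(z\), both inequalities hold for all \(z\in J\). Choose \(r_0>0\) with \(Cr_0^s\le1/100\). For \(z\in J\) and \(0<r\le r_0\),
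\begin{equation}\label{eq:densities}
\min\{a(z,r),b(z,r)\}\le\tfrac1{10},\qquad \max\{a(z,r),b(z,r)\}\ge\tfrac9{10}.
\end{equation}

Suppose that \(z,z+r\in J\) with \(0<r\le r_0/2\). Replacing \(E\) by its complement if necessary, assume that \(b(z,r)\ge9/10\). By \eqref{eq:densities} and continuity in the radius, \(b(z,2r)\ge9/10\). On the other hand, \(a(z+r,r)=b(z,r)\ge9/10\), so \(b(z+r,r)\le1/10\). Hence
\[
b(z,2r)=\tfrac12\bigl(b(z,r)+b(z+r,r)\bigr)\le\tfrac{11}{20},
\]
a contradiction. Thus \(J\) is locally finite. The function \(\mathbf 1_E\) is constant almost everywhere on each component of \(\mathbb R\setminus J\), and it takes different values on adjacent components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
If \(E\) has constant nonlocal mean curvature, then \(S\) is bounded by Lemma~\ref{lem:stress}. By Lemma~\ref{lem:separation}, we may therefore assume for both implications that \(u=2\cdot\mathbf 1_E-1\) is a configuration.

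Let \(v(x)=|x|^{-1-s}\). By \eqref{eq:bernstein}, \((1+s)r^{-2-s}=\int k^2e^{-kr}\mathrm d\nu(k)\). For \(z\) in a bounded gap \((x_j,x_{j+1})\), \eqref{eq:AB} gives
\[
S(z)=2\int A_jq_jB_j\,\mathrm d\nu=2T_j,
\]
and \(S=0\) on an unbounded gap. By Lemma~\ref{lem:stress}, \(E\) has constant nonlocal mean curvature if and only if \(T_j\) depends only on the parity of \(j\). By Lemma~\ref{lem:tension}, this means that \(u\) is stationary. Theorem~\ref{thm:classification} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKN}
L.~B\'etermin, H.~Kn\"upfer, and F.~Nolte, \emph{Note on crystallization for alternating particle chains}, J. Stat. Phys. \textbf{181} (2020), 803--815; arXiv:1804.05743.

\bibitem{Bi}
Y.~Bi, \emph{Minimal surfaces with density two at infinity}, arXiv preprint, November 2026.

\bibitem{CFSW}
X.~Cabr\'e, M.~M.~Fall, J.~Sol\`a-Morales, and T.~Weth, \emph{Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay}, J. Reine Angew. Math. \textbf{745} (2018), 253--280.

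\bibitem{CRS}
L.~Caffarelli, J.-M.~Roquejoffre, and O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{ChenOshita}
X.~Chen and Y.~Oshita, \emph{Periodicity and uniqueness of global minimizers of an energy functional containing a long-range interaction}, SIAM J. Math. Anal. \textbf{37} (2005), 1299--1332.

\bibitem{CFMN}
G.~Ciraolo, A.~Figalli, F.~Maggi, and M.~Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. \textbf{741} (2018), 275--294.

\bibitem{DPPS}
L.~De Luca, G.~Pini, M.~Ponsiglione, and F.~Santilli, \emph{Periodic ground states for a one-parameter family of nonlocal energies on the real line}, arXiv:2607.29663.

\bibitem{GK}
A.~Georgakopoulos and M.~N.~Kolountzakis, \emph{On particles in equilibrium on the real line}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3501--3511.

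\bibitem{GLL06}
A.~Giuliani, J.~L.~Lebowitz, and E.~H.~Lieb, \emph{Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions}, Phys. Rev. B \textbf{74} (2006), 064420.

\bibitem{GLL}
A.~Giuliani, J.~L.~Lebowitz, and E.~H.~Lieb, \emph{Modulated phases of a one-dimensional sharp interface model in a magnetic field}, Phys. Rev. B \textbf{80} (2009), 134420; arXiv:0905.3758.

\bibitem{GiulianiMuller}
A.~Giuliani and S.~M\"uller, \emph{Striped periodic minimizers of a two-dimensional model for martensitic phase transitions}, Comm. Math. Phys. \textbf{309} (2012), 313--339.

\bibitem{MNT}
I.~A.~Minlend, A.~Niang, and E.~H.~A.~Thiam, \emph{Multiply-periodic hypersurfaces with constant nonlocal mean curvature}, arXiv:1804.01782.

\bibitem{Muller}
S.~M\"uller, \emph{Singular perturbations as a selection criterion for periodic minimizing sequences}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 169--204.

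\bibitem{PiniSantilli}
G.~Pini and F.~Santilli, \emph{\(\Gamma\)-convergence, variational analysis and characterisation of minimisers for \((s,p)\)-Gagliardo energies in the flat \(d\)-torus}, arXiv:2604.25520.

\bibitem{Reggiani}
D.~Reggiani, \emph{Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies}, arXiv:2610.08485.

\bibitem{RenWei}
X.~Ren and J.~Wei, \emph{On the multiplicity of solutions of two nonlocal variational problems}, SIAM J. Math. Anal. \textbf{31} (2000), 909--924.

\bibitem{Widder}
D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press, Princeton, 1941.

\end{thebibliography}
\end{document}
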